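\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{definition}{Definition}[section]
\newtheorem{lem}[definition]{Lemma}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{cor}[definition]{Corollary}
\newtheorem{rem}[definition]{Remark}
\newtheorem{exam}[definition]{Example}
\newtheorem{fact}[definition]{Fact}
\newtheorem{thm}{Theorem}
\newtheorem{quest}{Question}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pext}{Pext}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Len}{Len}
\newcommand{\ulm}{\mathfrak{u}}
\newcommand{\tor}{\mathfrak{s}}
\newcommand{\tloc}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lann}{\mathfrak{l}}
\newcommand{\rann}{\mathfrak{r}}
\newcommand{\br}{\overline}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{High formulas, Ulm length, and IF rings}
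\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rothmaler proved that pure injective modules have Ulm length at most $1$ and
that, over RD domains, they decompose into an injective and a reduced module.
Here pure injectivity is weakened to the vanishing of a single Pext group, and
the rings over which it can be dropped altogether are characterized. The
decomposition is shown to hold precisely over the left semihereditary rings.
The classes of ordinals that occur as the Ulm lengths of the modules over a
ring are determined. Further, the left IF rings are shown to be the right
$\aleph_0$-injective, right a-coherent rings. One construction then yields a
left IF ring that is not right coherent, answering a question of Jain and
Colby, and a right $\aleph_0$-injective ring that is not right absolutely pure.
\end{abstract}
\maketitle

In \cite{R}, Rothmaler carries Ulm theory over to modules over an arbitrary
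ring $R$. A unary pp formula is \texttt{high} if every element of every
injective module satisfies it, and the first Ulm submodule $\ulm(M)$ consists
of the elements of $M$ that satisfy all high formulas. His main result
\cite[Thm.\,3]{R} is that for pure injective $N$, the module $\ulm(N)$ is pure
injective and equal to $\ulm(\ulm(N))$. So $N$ has Ulm length $\leq 1$. He
deduces that over an RD domain $N$ is the direct sum of an injective module and
a module with first Ulm submodule $0$, \cite[Cor.\,6.18]{R}.

The first aim of this paper is to find out how far these statements reach. Let
$E$ be the injective envelope of $_RR$ and $\tr(M)$ the sum of all images of
injective modules in $M$. To begin with, one test module does the work of pure
injectivity.

\medskip\noindent\textbf{Theorem \ref{test}.}
\emph{For every module $M$ over any ring there is an exact sequence
\[0\to\tr(M)\to\ulm(M)\to\Pext^1(E/R,M)\to\Pext^1(E,M).\]
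If $\Pext^1(E/R,M)=0$, then $\ulm(M)=\tr(M)$ and $M$ has Ulm length $\leq1$.}

\medskip
This leads to the exact scope of the decomposition, and to answers to
\cite[Questions 8 and 9]{R}.

\medskip\noindent\textbf{Theorem \ref{semi}.}
\emph{Every pure injective left $R$-module is the direct sum of an injective
and a reduced module if and only if $R$ is left semihereditary.}

\medskip
One may ask for less, namely that $\ulm(N)$ split off without being injective.
The commutative rings for which it always does are classified in
Thm.\,\ref{comm}. Thm.\,\ref{witness} characterizes the rings over which
\emph{every} module has Ulm length $\leq1$. Beyond that, any bound can occur.

\medskip\noindent\textbf{Theorem \ref{range}.}
\emph{The Ulm lengths of the $R$-modules are either all ordinals or exactly the
ordinals $\leq\alpha$, for some $\alpha$. Every $\alpha$ occurs for some left
semihereditary ring. For commutative noetherian rings only $0$ and $1$ occur as
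$\alpha$.}

\medskip
In \S\ref{IF} we turn to \cite[Thm.\,1]{R}, which describes the left IF rings
as the right absolutely pure and right a-coherent rings. Whether
$\aleph_0$-injectivity suffices in place of absolute purity is
\cite[Question 5]{R}. It was answered there for left Warfield rings and for
rings with $E(R_R)$ flat. No such hypothesis is needed.

\medskip\noindent\textbf{Theorem \ref{IFchar}.}
\emph{A ring is left IF if and only if it is right $\aleph_0$-injective and
right a-coherent.}

\medskip
Two older problems ask whether the a-coherence in this statement can be
improved upon. Jain \cite[p.\,442]{J} and Colby \cite[\S2]{Co} asked whether a
left IF ring must be right coherent. This is the IF-problem of \cite{G} and
\cite[Question 4]{R}. Secondly, $\aleph_0$-injectivity implies absolute purity
over coherent rings \cite{ES,Meg}, and whether it does in general, for rings or
just for modules, is recorded as open in \cite{PP}. Both answers are negative.

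\medskip\noindent\textbf{Theorem \ref{colby}.}
\emph{There is a left coherent, left IF ring that is not right coherent.}

\medskip\noindent\textbf{Theorem \ref{baer}.}
\emph{There is a right $\aleph_0$-injective ring that is not right absolutely
pure.}

\medskip
Finally, \S\ref{fs} shows that the equivalences about the flat-sharp condition
in \cite[Thm.\,2]{R} fail outside domains, which answers both parts of
\cite[Question 2]{R}.

\section{Preliminaries}\label{prelim}

{\bf Rings and modules.} Rings are associative with $1\neq0$, and modules are
left modules unless stated otherwise. We write $\lann$ and $\rann$ for left and
right annihilators in $R$, and $M^+$ for $\Hom(M,\mathbb{Q/Z})$. Throughout,
$k$ is a field. A module is \texttt{torsionless} if its maps to $R$ separate
its elements.

{\bf Formulas and purity.} The following can be found in \cite{P}.

\begin{fact}\label{basic}
\begin{enumerate}[\rm (1)]
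\item Every tuple $\br c$ in an f.p.\ module $C$ \texttt{freely realizes} some
pp formula $\phi$. That is, $\br a\in\phi(M)$ iff some map $C\to M$ sends
$\br c$ to $\br a$. Every pp formula has such a free realization.
\item A short exact sequence is pure iff all maps from f.p.\ modules to its end
term lift, iff it stays exact when tensored with any f.p.\ module, iff its
character dual splits.
\item Character modules are pure injective, and $M$ is pure in $M^{++}$. In a
pure injective module every finitely solvable system of linear equations is
solvable.
\end{enumerate}
\end{fact}

The subgroup of $\Ext^1$ formed by the pure-exact sequences is denoted by
$\Pext^1$.

{\bf Ulm submodules.} Iterating $\ulm$, with intersections at limits, gives
submodules $\ulm^\alpha(M)$. The \texttt{Ulm length} of $M$ is the least
$\alpha$ with $\ulm^\alpha(M)=\ulm^{\alpha+1}(M)$, and $M$ is \texttt{reduced}
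if $\ulm(M)=0$. We use freely the following properties, cf.\ \cite[\S6]{R}.
Each $\ulm^\alpha$ is a subfunctor of the identity that commutes with direct
sums. If $M$ is pure in $X$, then $\ulm(M)=M\cap\ulm(X)$. The modules of length
$0$ include the absolutely pure ones and are closed under direct sums and
epimorphic images. A submodule of length $0$ lies in every $\ulm^\alpha(M)$.

\begin{lem}\label{high}
A unary formula freely realized by $(C,c)$ is high iff $\ann_Rc=0$. Hence
$a\in\ulm(M)$ iff the map $R\to M$, $1\mapsto a$, extends to every f.p.\ module
containing $R$.
\end{lem}
\begin{proof}
If the formula is high, some map sends $c$ to $1\in E$, so $\ann_Rc=0$. If
$Rc\cong R$, then $c$ can be sent to any element of any injective.
\end{proof}

{\bf Amalgams.} The \texttt{amalgam} of modules $C_i\supseteq R$ is their
direct sum with the copies of $R$ identified. It contains every $C_i$, and its
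quotient by $R$ is $\bigoplus C_i/R$.

{\bf Adjoining $1$.} Let $A$ be a $k$-algebra, possibly without $1$, with
orthogonal idempotents $e_i$ such that $A=\bigoplus e_iAe_j$. Let $R=k\oplus A$
be obtained by adjoining $1$. Below, $e$ denotes a sum of finitely many
distinct $e_i$, so that $Re=Ae$. The module $R/A$ is the direct limit of the
projectives $R/Re$. It is therefore flat, and likewise on the right. Being the
$k$-dual of a flat module, it is also injective.

\begin{lem}\label{unit}
Let $H$ be an $m\times n$ matrix over $R=k\oplus A$. For all sufficiently large
$e$ there is an $m\times n$ matrix $H'$ over $eAe$ such that
$R^mH=K\oplus R^mH'$, where $K$ is a direct summand of $(R(1-e))^n$. In
particular, $R^n/R^mH$ is the direct sum of a projective module and
$(Ae)^n/R^mH'$.
\end{lem}
\begin{proof}
For large $e$ we have $H=(1-e)H_0+H'$ with $H_0$ over $k$ and $H'$ over $eAe$.
Take $K=(R(1-e))^mH_0$. A complement of the subspace $k^mH_0$ of $k^n$ yields a
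complement of $K$.
\end{proof}

\section{Ulm}\label{Ulm}

\subsection{One test module}
Every element of an injective module is the image of $1$ under a map from $E$.
Hence $\tr(M)=\{f(1): f\in\Hom(E,M)\}$. This is an epimorphic image of a direct
sum of copies of $E$ and thus has Ulm length $0$.

\begin{thm}\label{test}
For every module $M$ there is an exact sequence
\[0\to\tr(M)\to\ulm(M)\to\Pext^1(E/R,M)\to\Pext^1(E,M).\]
If $\Pext^1(E/R,M)=0$, then $\ulm(M)=\tr(M)$ and $M$ has Ulm length $\leq1$.
\end{thm}
\begin{proof}
Consider the exact sequence
\[\Hom(E,M)\to M\xrightarrow{\ \delta\ }\Ext^1(E/R,M)\to\Ext^1(E,M).\]
The kernel of $\delta$ is $\tr(M)$. So it suffices to show that $\delta(a)$ is
pure iff $a\in\ulm(M)$. The class $\delta(a)$ is that of
$0\to M\to X\to E/R\to0$, where $X=(M\oplus E)/R(a,-1)$.

In $X$, the element $a$ lies in the image of $E$ and hence in $\ulm(X)$. If the
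sequence is pure, this gives $a\in\ulm(M)$.

Conversely, let $a\in\ulm(M)$, and let $g:D\to E/R$ be a map with $D$ f.p.
Pulling $0\to R\to E\to E/R\to0$ back along $g$ gives a sequence
$0\to R\to C\to D\to0$ with $C$ f.p. By Lemma \ref{high}, $1\mapsto a$ extends
to $C$, so the pushout of this sequence along $1\mapsto a$ splits. That pushout
is the pullback of $\delta(a)$ along $g$. Thus $g$ lifts to $X$, and
$\delta(a)$ is pure.
\end{proof}

\begin{cor}\label{image}
If $N$ is pure injective, $\ulm(N)$ equals $\tr(N)$ and is an epimorphic image
of an injective module.
\end{cor}
\begin{proof}
A map $E^{(I)}\to N$ with image $\tr(N)$ extends to $E^I$, in which $E^{(I)}$
is pure. The image is still $\tr(N)$.
\end{proof}

\begin{rem}
The hypothesis $\Pext^1(E/R,M)=0$ is much weaker than pure injectivity. It
holds for all $M$ when $E/R$ is f.p., as over artin algebras. It also holds for
torsionfree $M$ over a left Ore domain, because the torsion submodule of a pure
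extension of $M$ by the torsion module $E/R$ maps isomorphically onto $E/R$. So
the theorem also contains the length bound of \cite[Prop.\,6.16]{R}.
\end{rem}

\subsection{Pure injective modules}
The next lemma is essentially due to Megibben \cite{Meg}.

\begin{lem}\label{meg}
$R$ is left semihereditary iff all quotients of injective modules are
absolutely pure.
\end{lem}
\begin{proof}
Let $X$ be a quotient of an injective $I$. Over a left semihereditary ring, an
f.g.\ submodule $K$ of an f.g.\ free module $F$ is projective. So a map
$K\to X$ lifts to $I$ and then extends to $F$, whence $\Ext^1(F/K,X)=0$.
Conversely, if $X$ is absolutely pure, a map from an f.g.\ left ideal $J$ to
$X$ extends to $R$ and therefore lifts to $I$. A module $J$ with this lifting
property for all such $I\to X$ is projective, \cite[Prop.\,I.5.1]{CE}.
\end{proof}

\begin{thm}\label{semi}
The following are equivalent for any ring $R$.
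\begin{enumerate}[\rm (i)]
\item $R$ is left semihereditary.
\item $\ulm(N)$ is injective for every pure injective $N$.
\item Every pure injective is the direct sum of an injective and a reduced
module.
\item Every pure injective has a largest injective submodule.
\item Every pure injective of Ulm length $0$ is injective.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\implies$(ii). By Cor.\,\ref{image} and Lemma \ref{meg}, $U=\ulm(N)$ is
pure in its injective envelope $E(U)$. So the inclusion $U\subseteq N$ extends
to $E(U)$, and the extension is monic since $U$ is essential. Its image is an
injective submodule of $N$ containing $U=\tr(N)$, and so equals $U$.

(ii)$\implies$(iii). If $N=\ulm(N)\oplus N'$, then
$\ulm(N')\subseteq\ulm(N)\cap N'=0$.

(iii)$\implies$(iv). The injective summand is $\ulm(N)$, which contains every
injective submodule.

(iv)$\implies$(i). Let $\pi:I\to X$ be onto with $I$ injective, and let $X$ be
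pure in a pure injective $N$. The largest injective submodule of $I\oplus N$
contains $I$ and the graph of $\pi$. It therefore has the form $I\oplus I'$
with $X\subseteq I'\subseteq N$. Being pure in the injective $I'$, the module
$X$ is absolutely pure. Apply Lemma \ref{meg}.

(ii)$\implies$(v) is trivial. The converse holds because $\ulm(N)$ is pure
injective of length $0$ by \cite[Thm.\,3]{R}.
\end{proof}

\subsection{When the Ulm submodule splits off}
Say that $R$ has the \texttt{splitting property} if $\ulm(N)$ is a direct
summand of every pure injective $N$. Its complement is then reduced. Left
semihereditary rings have this property, and so do left absolutely pure rings,
over which $\ulm$ is the identity, \cite[Prop.\,6.11]{R}.

The \texttt{injective torsion} of a right module $X$ is
$\tor(X)=\ker(X\to X\otimes E)$. It was introduced by Martsinkovsky and Russell
\cite{MR}, who proved the character duality underlying the next lemma. They
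also proved that $\tor(X)$ is pure in $X$ when $R$ is left semihereditary.

\begin{lem}\label{dual}
$R$ has the splitting property iff $\tor(X)$ is pure in $X$ for every right
module $X$.
\end{lem}
\begin{proof}
The restriction map $\Hom(E,X^+)\to X^+$ is the character dual of
$X\to X\otimes E$. By Cor.\,\ref{image}, $\ulm(X^+)=(X/\tor(X))^+$. Thus
$\tor(X)$ is pure in $X$ iff $\ulm(X^+)$ is a summand of $X^+$. A pure
injective $N$ is a summand of $N^{++}$. If $\ulm(N^{++})$ is a summand of
$N^{++}$, so is $\ulm(N)$, which is then a summand of $N$.
\end{proof}

For domains, the following is close to Kaplansky's characterization of Pr\"ufer
domains by the splitting of torsion \cite{K}.

\begin{thm}\label{comm}
A commutative ring $R$ has the splitting property iff every maximal ideal $\m$
satisfies one of the following.
\begin{enumerate}[\rm (a)]
\item $R_\m$ is pure in $E_\m$.
\item $R_\m$ is a valuation domain and $1\in rE_\m$ for all nonzero
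$r\in R_\m$.
\end{enumerate}
If $R$ is local or coherent, this means that every $R_\m$ is an absolutely pure
ring or a valuation domain.
\end{thm}
\begin{proof}
Put $S=R_\m$ and $L=E_\m$, and write $\m$ also for the maximal ideal of $S$.
For an $S$-module $X$ let $\tloc(X)=\ker(X\to X\otimes_SL)$. Purity can be
tested locally, and $\tor(X)_\m=\tloc(X_\m)$ for $R$-modules $X$. So by Lemma
\ref{dual} we have to show that $\tloc(X)$ is pure in every $S$-module $X$ iff
(a) or (b) holds.

Condition (a) says that $\tloc=0$. Next suppose $S$ is a domain with $1\in rL$
for all $r\neq0$. Then $\tloc(X)$ contains the torsion submodule of $X$. It
equals that submodule, because the inclusion of $S$ in its fraction field $Q$
extends to $L$. Under (b), $X/\tloc(X)$ is therefore flat and $\tloc(X)$ is
pure.

Conversely, suppose $\tloc(X)$ is always pure and $\tloc\neq0$. We claim:
\begin{equation}\label{nak}
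\text{if $F$ is f.p.\ and $\tloc(F)\neq0$, then }\tloc(F)\not\subseteq\m F.
\end{equation}
Let $0\neq x\in\tloc(F)$. By purity and Fact \ref{basic}(1), some
$f:F\to\tloc(F)$ fixes $x$. If $\tloc(F)\subseteq\m F$, then $1-f$ is onto by
Nakayama's lemma. A surjective endomorphism of an f.g.\ module over a
commutative ring is injective, but $1-f$ kills $x$. This proves \eqref{nak}.

Since $S$ is not pure in $L$, some f.p.\ $F$ has $\tloc(F)\neq0$. By
\eqref{nak}, $\tloc(F/\m F)\neq0$, so $\tloc(S/\m)\neq0$. For any ideal $J$ we
have $\tloc(S/J)=(S\cap JL)/J$. Hence $1\in JL$ for some f.g.\ ideal
$J\subseteq\m$; in particular $\m\neq0$. Let $0\neq r\in S$. Then $r\in rJL$
and $r\notin rJ$, so $\tloc(S/rJ)\neq0$. Now \eqref{nak} gives
$1\in rJL\subseteq rL$. It follows that $S$ is a domain and $\tloc$ is the
usual torsion.

Given nonzero $a,b\in S$, choose $0\neq c\in\m$ and put $F=S^2/S(ca,cb)$. Its
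torsion elements are the classes of the pairs $(qa,qb)\in S^2$ with $q\in Q$,
and the class of $(a,b)$ is nonzero. By \eqref{nak}, one of these pairs has a
unit entry. So one of $a,b$ divides the other, and (b) holds.

If $R$ is local or coherent, $L$ is an absolutely pure $S$-module. (In the
coherent case, $\Ext^1(F,-)$ commutes with localization for f.p.\ $F$.) Then
(a) says that $S$ is absolutely pure, and the divisibility in (b) is automatic.
\end{proof}

\begin{exam}
The ideals of the trivial extension $\mathbb Z_{(p)}\ltimes\mathbb Q$ form a
chain, so this ring is RD, cf.\ \cite[\S2.4.2]{P}. It is not a domain. It is
not absolutely pure, as $p$ is a regular nonunit. So over RD rings with zero
divisors, even the splitting property can fail.
\end{exam}

\subsection{Witnesses}
Uniqueness of witnesses is used in \cite[Lemma 6.14]{R} as a sufficient
condition for finding witnesses inside $\ulm(M)$. Uniqueness \emph{modulo
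$\ulm$} is exactly what it takes to drop pure injectivity.

\begin{thm}\label{witness}
The following are equivalent for any ring $R$.
\begin{enumerate}[\rm (i)]
\item Every $R$-module has Ulm length $\leq1$.
\item For every high formula $\exists\br y\,\psi(x,\br y)$ with $\psi$
quantifier-free, there is a pp formula $\theta(x,\br y)\leq\psi(x,\br y)$ such
that $\exists\br y\,\theta(x,\br y)$ is high and $\theta(0,\br y)$ implies
$\gamma(y_i)$ for all $i$ and all high $\gamma$.
\end{enumerate}
\end{thm}
\begin{proof}
(ii)$\implies$(i). Let $a\in\ulm(M)$, let $\psi$ and $\theta$ be as in (ii),
and let $M$ be pure in a pure injective $N$. There is $\br b$ in $M$ with
$\theta(a,\br b)$. Since $\ulm(N)$ has length $0$, there is also $\br b'$ in
$\ulm(N)$ with $\theta(a,\br b')$. Then $\theta(0,\br b-\br b')$ holds in $N$,
so $\br b-\br b'$ lies in $\ulm(N)$. Hence $\br b$ lies in
$M\cap\ulm(N)=\ulm(M)$, and $a$ satisfies $\exists\br y\,\psi$ in $\ulm(M)$.
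Thus $a\in\ulm^2(M)$.

(i)$\implies$(ii). Let $P$ be the amalgam of a set of representatives $C_i$ of
the f.p.\ modules containing $R$. Then $1\in\ulm(P)=\ulm^2(P)$, so
$\psi(1,\br b)$ holds for some $\br b$ in $\ulm(P)$. This tuple lies in the
amalgam $C$ of finitely many $C_i$, which is f.p. Let $\theta$ be freely
realized by $(1,\br b)$ in $C$. Then $\theta\leq\psi$, and
$\exists\br y\,\theta$ is high by Lemma \ref{high}. The formula
$\theta(0,\br y)$ is freely realized by the image of $\br b$ in $C/R$. This
image lies in $\ulm(C/R)$, because $P/R=\bigoplus C_i/R$ projects onto $C/R$.
\end{proof}

\subsection{The possible Ulm lengths}
Let $\Len(R)$ be the class of Ulm lengths of $R$-modules. Over $\mathbb Z$ one
shortens an Ulm sequence by factoring out one of its terms. Over a general ring
we enlarge the module instead.

\begin{lem}\label{cut}
Let $\beta\geq1$. Every module $M$, of Ulm length $\lambda$ say, is pure in a
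module of Ulm length $\min(\beta,\lambda)$.
\end{lem}
\begin{proof}
Put $U=\ulm^\beta(M)$. Let $X$ be the pushout of the canonical map
$R^{(U)}\to M$ and the inclusion $R^{(U)}\subseteq E^{(U)}$, and let $L$ be the
image of $E^{(U)}$ in $X$. Then $X=M+L$ and $M\cap L=U$, and $L$ has length $0$.

Suppose $M'\subseteq M$ and $U\subseteq\ulm(M')$. The sequence
\[0\to M'\to M'+L\to(E/R)^{(U)}\to0\]
restricts on the summand indexed by $a\in U$ to the sequence $\delta(a)$ for
$M'$, which is pure by the proof of Thm.\,\ref{test}. A map from an f.p.\
module to $(E/R)^{(U)}$ is a finite sum of maps to summands, so it lifts. Hence
$M'$ is pure in $M'+L$. As $L\subseteq\ulm(M'+L)$, the modular law gives
$\ulm(M'+L)=\ulm(M')+L$.

In particular $M$ is pure in $X$, and by induction
\[\ulm^\gamma(X)=\ulm^\gamma(M)+L\quad\text{and}\quad
M\cap\ulm^\gamma(X)=\ulm^\gamma(M)\qquad(\gamma\leq\beta).\]
At a limit $\gamma$, the second equation is inherited, and it implies the first
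since $L\subseteq\ulm^\gamma(X)\subseteq M+L$. So below $\beta$ the Ulm
sequences of $M$ and $X$ descend at the same places, while $\ulm^\beta(X)=L$
has length $0$.
\end{proof}

\begin{thm}\label{range}
\begin{enumerate}[\rm (1)]
\item For any ring $R$, $\Len(R)$ is either the class of all ordinals or an
interval $[0,\alpha]$.
\item Let $R$ be commutative noetherian. Then $\Len(R)$ is $\{0\}$ if $R$ is
quasi-Frobenius, $\{0,1\}$ if $R$ is artinian but not quasi-Frobenius, and the
class of all ordinals otherwise.
\item For every ordinal $\alpha$ there is a left semihereditary ring $R$ with
$\Len(R)=[0,\alpha]$.
\end{enumerate}
\end{thm}
\begin{proof}
(1). By Lemma \ref{cut}, $\Len(R)$ is an initial segment. If it is a set, its
supremum is the length of a direct sum of modules of all possible lengths.

(2). By \cite[Prop.\,6.11]{R}, $\Len(R)=\{0\}$ iff $R$ is absolutely pure,
which here means quasi-Frobenius. If $R$ is artinian, $E/R$ is f.p., and all
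lengths are $\leq1$ by Thm.\,\ref{test}.

Otherwise there are a maximal ideal $\m$ and $y\in\m$ that is not nilpotent in
$R_\m$. Choose $n$ with $\ann y^n=\ann y^{n+1}$. Then the formula
$y^{n+1}\,|\,y^nx$ is high, so $y^nD=y^{n+1}D$ for all $D$ of length $0$. Let
$\mathcal K$ be the class of modules $M$ such that $M_\m$ has no nonzero
submodule $Y$ with $yY=Y$. It contains the f.g.\ modules by Nakayama's lemma,
and it is closed under direct sums and extensions.

Imitating the generalized Pr\"ufer groups (see \cite{F}), we build modules
$P_\beta\supseteq R$ with $P_\beta/R\in\mathcal K$ and
$1\in\ulm^\beta(P_\beta)$. Put $P_0=R$, and take amalgams at limits. Given
$P_\beta$ and an f.p.\ module $C\supseteq R$, choose an epimorphism $R^s\to C$
and let $C'$ be its pushout with $R^s\subseteq P_\beta^s$. Then
$C\subseteq\ulm^\beta(C')$ and $C'/C\cong(P_\beta/R)^s$. Let $P_{\beta+1}$ be
the amalgam of the $C'$, with $C$ running over a set of representatives. Then
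$P_{\beta+1}/R\in\mathcal K$, and $1\in\ulm^{\beta+1}(P_{\beta+1})$ by Lemma
\ref{high}.

Note that $P_\beta\in\mathcal K$. If $D=\ulm^\beta(P_\beta)$ had length $0$, we
would get $y^nD_\m=0$, although $R\subseteq D$. So $P_\beta$ has length
$>\beta$, and (1) applies.

(3). Let $T$ be the tree of finite sequences
$((\gamma_1,n_1),\dots,(\gamma_j,n_j))$ with $\alpha>\gamma_1>\dots>\gamma_j$
and $n_i<\omega$. Its root $o$ is the empty sequence and has rank $\alpha$. Any
other vertex has rank its last $\gamma_j$. Thus a vertex of rank $\rho$ has one
$(\gamma,n)$-child for each $\gamma<\rho$ and $n<\omega$. Draw an arrow $p_w$
from each $w\neq o$ to its parent $v$. Let $A$ be the path algebra over $k$,
with $p_w=e_vp_we_w$, and put $R=k\oplus A$.

If $e$ is the sum of the $e_v$ over a finite subtree containing $o$, then
$Ae=eAe$ is a hereditary algebra on which $R$ acts via $r\mapsto re$. So the
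$R$-submodules of $Ae$ are projective. By Lemma \ref{unit} with $n=1$, $R$ is
left semihereditary.

A \texttt{section} of a module $M$ on a (connected) subtree is a family of
elements $x_v\in e_vM$ with $p_wx_w=x_v$ for all its arrows. Sections on all of
$T$ correspond to maps to $M$ from the module $K=\bigoplus_vk$ in which all
arrows act as identities. Now $K=AI$ for the injective module
$I=\Hom_k(e_oR,k)$. The quotient $I/K$ is a direct sum of copies of $R/A$ and
hence flat. So $K$ is pure in $I$ and has length $0$. Consequently, the members
of a section on $T$ lie in every $\ulm^\beta(M)$.

\smallskip\noindent\emph{Claim.} $x\in\ulm(M)$ iff for every $v$, the element
$e_vx$ extends to a section on every finite subtree containing $v$.

\smallskip
For a fixed vertex and subtree, this is a pp condition on $x$. Since
$\lann(p_w)=R(1-e_v)$, where $v$ is the parent of $w$, we have $p_wI'=e_vI'$ in
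every injective $I'$. There, sections can be extended one edge at a time. So
the condition is high.

For the converse, let $M$ be pure in a pure injective $N$. By Fact
\ref{basic}(3), each $e_vx$ extends to a section of $N$ on $T$. Hence
$Ax\subseteq\ulm(N)$. By Thm.\,\ref{semi}, $N=\ulm(N)\oplus N'$ with $N'$
reduced. The component $x'$ of $x$ in $N'$ is killed by $A$. As $R/A$ is
injective, $x'=0$. So $x\in M\cap\ulm(N)=\ulm(M)$, as claimed.

\smallskip\noindent\emph{All lengths are $\leq\alpha$.}
If $v$ has rank $\rho$, every $x\in e_v\ulm^\rho(M)$ extends to a section on
the subtree formed by $v$ and its descendants. Indeed, for a child $w$ of rank
$\gamma$, the Claim for $\ulm^\gamma(M)$ gives $x=p_wy$ with
$y\in e_w\ulm^\gamma(M)$, and induction on the rank applies to $y$.

Now let $x\in\ulm^\alpha(M)$ and $v\in T$. The element $e_vx$ and its images
along the path from $v$ to $o$ form a section on that path. By the above, it
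extends over each branch leaving the path, hence to $T$. The resulting section
lies in $\ulm^\alpha(M)$, so $x\in\ulm^{\alpha+1}(M)$ by the Claim.

\smallskip\noindent\emph{The length $\alpha$ occurs.}
By (2) there is a $k[t]_{(t)}$-module $G$ of Ulm length $\alpha$. By
\cite[Rem.\,6.3(8)]{R}, its Ulm submodules satisfy
$G^{\beta+1}=\bigcap_nt^nG^\beta$. Let $M=\bigoplus_ve_vM$ with every $e_vM=G$,
where $p_w$ acts as $t^n$ if $w$ is a $(\gamma,n)$-child. We show by induction
on $\beta$ that $G^\beta\subseteq e_v\ulm^\beta(M)$ for all $v$, with equality
if $v$ has rank $\geq\beta$. Only successor steps need proof.

Let $x\in G^{\beta+1}\subseteq e_vM$, and fix a finite subtree containing $v$.
Let $h(w)$ be the sum of the $n_i$ in $w$, and let $d$ bound $h$ on the
subtree. Write $x=t^dy$ with $y\in G^\beta$. The elements $t^{d+h(v)-h(w)}y$
form a section of $\ulm^\beta(M)$ through $x$, so $x\in\ulm^{\beta+1}(M)$.
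Conversely, let $x\in e_v\ulm^{\beta+1}(M)$ with $v$ of rank $>\beta$. The
Claim, applied to the $(\beta,n)$-child of $v$, gives $x\in t^nG^\beta$ for
every $n$.

Thus $e_o\ulm^\beta(M)=G^\beta$ for all $\beta\leq\alpha$, and $M$ has length
$\alpha$. By (1), $\Len(R)=[0,\alpha]$.
\end{proof}

\section{IF rings}\label{IF}

A ring is \texttt{left IF} if its injective left modules are flat. By
\cite[Thm.\,1]{Co}, this holds iff every f.p.\ left module embeds in a free
module. It is \texttt{right $\aleph_0$-injective} (or f-injective) if every map
from an f.g.\ right ideal to $R_R$ is a left multiplication. It is
\texttt{right a-coherent} if for every unary left pp formula $\phi$, the right
ideal $I=\phi(_RR)$ contains an f.g.\ right ideal $I_0$ with
$\lann(I_0)=\lann(I)$, \cite[Def.\,4.1]{R}. The next lemma is well known, cf.\
\cite{J,NY}.

\begin{lem}\label{jain}
$R$ is right absolutely pure iff every f.p.\ left module is torsionless. It is
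right $\aleph_0$-injective iff $R^n/Ra$ is torsionless for all $n$ and all
$a\in R^n$.
\end{lem}
\begin{proof}
Let $H$ be an $m\times n$ matrix. The maps from its column space to $R_R$
correspond to the rows $y\in R^n$ with $\rann(H)\subseteq\rann(y)$. These are
the rows killed by all maps $R^n/R^mH\to R$. The map given by $y$ extends to
the free right module of rank $m$ iff $y\in R^mH$. Use this for all $m$, and
for $m=1$, respectively.
\end{proof}

\subsection{a-coherent rings}

\begin{thm}\label{IFchar}
A ring is left IF iff it is right $\aleph_0$-injective and right a-coherent.
\end{thm}
\begin{proof}
If $C$ is f.p.\ and $c\in C$, write $I_c=\{f(c):f\in\Hom(C,R)\}$. By Fact
\ref{basic}(1), these are exactly the right ideals $\phi(_RR)$.

Suppose $R$ is left IF. It is right $\aleph_0$-injective by Lemma \ref{jain}.
If $C$ is embedded in $R^s$, the coordinates of $c$ generate a right ideal
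$I_0\subseteq I_c$ with $\lann(I_0)=\ann_Rc\subseteq\lann(I_c)$. So $R$ is
right a-coherent.

For the converse, we first show by induction on the number of relations that
f.p.\ modules are torsionless. Let $C$ be f.p.\ and torsionless and $c\in C$.
Suppose all maps $C/Rc\to R$ kill the class of $d\in C$. Then $f(c)\mapsto f(d)$
is a well-defined map of right modules $h:I_c\to R$. Choose an f.g.\ right
ideal $I_0\subseteq I_c$ with $\lann(I_0)=\lann(I_c)$. On $I_0$, the map $h$ is
left multiplication by some $r$. Given $s\in I_c$, it is left multiplication by
some $r'$ on $I_0+sR$. Then $r-r'\in\lann(I_0)=\lann(I_c)$, so $h(s)=r's=rs$.
Hence $f(d-rc)=0$ for all $f:C\to R$, and $d=rc$. Thus $C/Rc$ is torsionless.

Next we embed an f.p.\ module $C$ in a free module, by induction on the number
of generators. Let $c$ be one of them. Since $C$ is torsionless,
$\lann(I_c)=\ann_Rc$. By a-coherence, some map $C\to R^s$ is therefore monic on
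$Rc$. Together with an embedding of $C/Rc$ in a free module, it embeds $C$.
\end{proof}

\subsection{A construction}\label{constr}
We force prescribed modules into projectives by iterating the one-point
extensions familiar from the representation theory of algebras. Then we adjoin
$1$, as is done in Colby's example of a one-sided IF ring \cite[Example 2]{Co}.

Let $\Lambda$ be a $k$-algebra with identity $e_0$, and let $t$ be a central
element of $\Lambda$. For algebras $A=\bigoplus e_iAe_j$ as in \S\ref{prelim},
an \emph{f.p.\ $A$-module} means a quotient of a finite direct sum of modules
$Ae_i$ by an f.g.\ submodule. When $e_0Ae_0=\Lambda$, call such a module $M$
\texttt{small} if $t^Ne_0M=0$ for some $N$.

Put $A_0=\Lambda$. Given $A_n$, let $M_j$ ($j\in J_n$) represent the
isomorphism classes of small f.p.\ $A_n$-modules, with new indices $j$. Put
\[A_{n+1}=\begin{pmatrix}A_n&\bigoplus_{j\in J_n}M_j\\[2pt]
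0&\bigoplus_{j\in J_n}ke_j\end{pmatrix},\]
where $e_j$ acts on the right as the identity on $M_j$ and as $0$ on the other
summands. Finally, let $A=\bigcup A_n$ and $R(\Lambda,t)=k\oplus A$.

\begin{lem}\label{props}
\begin{enumerate}[\rm (1)]
\item $Ae_0=\Lambda$. For $j\neq0$, the module $Ae_j=M_j\oplus ke_j$ (as a
vector space) is small, and $e_jAe_j=ke_j$.
\item If $M$ is a small f.p.\ $A$-module, then for every sufficiently large $n$
there is $j\in J_n$ such that $M$ is isomorphic to the submodule $M_j$ of
$Ae_j$.
\end{enumerate}
\end{lem}
\begin{proof}
If $e_i\in A_n$, then $Ae_i=A_ne_i$, and $A$ acts on this module through the
canonical projection $A\to A_n$. This gives (1). The presentation of $M$
involves only finitely many $e_i$. Once they lie in $A_n$, the module $M$ is a
small f.p.\ $A_n$-module on which $A$ acts through that projection, as it does
on the $M_j$ with $j\in J_n$.
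\end{proof}

\subsection{The question of Jain and Colby}

\begin{thm}\label{colby}
The ring $R=R(k,0)$ is left coherent and left IF. It has an element whose right
annihilator is not f.g., so it is not right coherent.
\end{thm}
\begin{proof}
As $t=0$, all f.p.\ $A$-modules are small. By Lemmas \ref{unit} and
\ref{props}(2), every f.p.\ $R$-module embeds in a projective. So $R$ is left
IF.

By induction, every $Ae_i$ is finite-dimensional. Hence every submodule of any
$Ae$ is f.p. By Lemma \ref{unit}, an f.g.\ left ideal is the direct sum of such
a module and an f.g.\ projective. So $R$ is left coherent.

Choose $j$ with $M_j\cong Ae_0$. Then $M_j=ka$ with $a=e_0ae_j$. The module
$Ae_j/ka$ is f.p., one-dimensional, and killed by $e_0$. So for all large $n$
there is $l\in J_n$ with $M_l=kx_l$, where $0\neq x_l=e_jx_le_l$ and $ax_l=0$.

Suppose $\rann(a)$ is generated by $y_1,\dots,y_s$, and put $z_i=e_jy_i\in A$.
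Then $az_i=0$, and every $x_l$ lies in $\sum z_iR$. From $z_ie_j\in ke_j$ and
$az_ie_j=0$ we get $z_ie_j=0$, hence $z_ix_l=0$. Take $n$ so large that all
$z_i\in A_n$, and $l\in J_n$ as above. Then also $z_ie_l=0$. Since
$Re_l=kx_l\oplus ke_l$, it follows that $x_l=x_le_l\in\sum z_iRe_l=0$, a
contradiction.
\end{proof}

\subsection{$\aleph_0$-injectivity without absolute purity}
Let $B$ be the subalgebra of the domain $k[x,x^{-1},b,z_1,z_2,\dots]$ generated
by $x$, $b$, the $z_n$, and the elements $y_n=bz_nx^{-n}$ ($n\geq1$). Put
$\Lambda=B[[t]]$. Cyclic submodules of $\Lambda^n$ turn out to be $t$-adically
closed, while a certain two-generated ideal is not. (Non-closed f.g.\ ideals
are a familiar pathology of non-noetherian complete rings.)

\begin{lem}\label{nonclosed}
$Y=\Lambda/(b,\,x-t)$ satisfies $\bigcap_mt^mY\neq0$.
\end{lem}
\begin{proof}
Let $g=\sum_{n\geq1}y_nt^n$. Modulo $(b,x-t)$ we have
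$y_nt^n\equiv y_nx^n=bz_n\equiv0$. So the class of $g$ lies in every $t^mY$.

Suppose $g=(x-t)\sum c_nt^n+b\sum d_nt^n$. Then $y_n=xc_n-c_{n-1}+bd_n$ for
$n\geq1$. Multiplying by $x^{n-1}$ and summing over $1\leq n\leq N$ gives
\[bx^{-1}(z_1+\dots+z_N)+c_0\in x^NB+bB.\]
Choose $N$ such that $z_N$ does not occur in $c_0$. Then the monomial
$bz_Nx^{-1}$ occurs on the left. As $B$ is spanned by the products of its
generators, one of $bz_Nx^{-N-1}$ and $z_Nx^{-1}$ must be such a product.
Neither is.
\end{proof}

\begin{thm}\label{baer}
The ring $R=R(B[[t]],t)$ is right $\aleph_0$-injective but not right absolutely
pure.
\end{thm}
\begin{proof}
We apply Lemma \ref{jain}. As a quotient of $Re_0=\Lambda$, the module $Y$ is
an f.p.\ $R$-module. Any map $Y\to R$ has its image in
$e_0R=\Lambda\oplus\bigoplus_{j\neq0}e_0Ae_j$. Each $e_0Ae_j$ with $j\neq0$ is
killed by a power of $t$, so $\bigcap_mt^me_0R=0$. By Lemma \ref{nonclosed},
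$Y$ is not torsionless. Thus $R$ is not right absolutely pure.

By Lemma \ref{unit}, it remains to show that $X=(Ae)^n/Ra$ is torsionless
whenever $e=e_0+e'$ and $a\in(eAe)^n$. We have $(Ae)^n=\Lambda^n\oplus(Ae')^n$
and $Ra=\Lambda e_0a+Re'a$. Since $e'Ae_0=0$, the element $e'a$ lies in
$(Ae')^n$. Hence
\[X=(\Lambda^n\oplus V)/\Lambda(c,v),\]
where $V=(Ae')^n/Re'a$ is small, $c\in\Lambda^n$, and $v\in e_0V$. Say
$t^Nv=0$.

The quotient of $X$ by the image of $t^m\Lambda^n$ is a small f.p.\
$A$-module, so it embeds in $R$ by Lemma \ref{props}(2). It therefore suffices
to show that these images have intersection $0$. Suppose
$(u,w)\in\Lambda^n\oplus V$ and there are $\lambda_m\in\Lambda$ with
\[u-\lambda_mc\in t^m\Lambda^n,\qquad w=\lambda_mv\qquad\text{for all }m.\]
If $c=0$, then $u=0$ and $(u,w)=\lambda_0(c,v)$. Otherwise some entry of $c$
has finite order $d$ in $t$. Since $B$ is a domain,
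$\lambda_{m'}-\lambda_m\in t^{m-d}\Lambda$ for $m'\geq m\geq d$. So the
$\lambda_m$ converge to some $\lambda$ with
$\lambda-\lambda_m\in t^{m-d}\Lambda$. Then $u=\lambda c$, and
$w=\lambda_mv=\lambda v$ for $m\geq N+d$. In both cases
$(u,w)\in\Lambda(c,v)$.
\end{proof}

In particular, absolute purity of a module cannot be tested on f.g.\ ideals
alone, and a-coherence cannot be omitted from Thm.\,\ref{IFchar}.

\section{Flat-sharp modules}\label{fs}

A module is $(\flat\sharp)$ if it is nonzero, flat, and absolutely pure. A
unary formula is \texttt{low} if it vanishes on $_RR$. By \cite[Thm.\,2]{R}, a
domain has a left $(\flat\sharp)$ module iff it has a right one, iff no formula
is both high and low.

\begin{exam}
Let $R=k[x,y]/(x,y)^2$. Its flat modules are free and it is not self-injective,
so it has no $(\flat\sharp)$ module. If $(C,c)$ freely realizes a high formula,
then $c\notin(x,y)C$ by Lemma \ref{high}. Hence some map $C\to kx\subseteq R$
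does not kill $c$, and the formula is not low.
\end{exam}

\begin{prop}
There is a ring with a right $(\flat\sharp)$ module but no left one.
\end{prop}
\begin{proof}
Let $B$ be a complete atomless Boolean ring; such a ring is self-injective and
has socle $0$. Let $W=\bigoplus_\m(B/\m)^2$, over all maximal ideals $\m$, and
let $\Gamma=B\ltimes W$. An essential extension of the $\Gamma$-module
$B=\Gamma/W$ has socle $0$, so it is killed by the semisimple ideal $W$ and
equals $B$. Thus $B_\Gamma$ is injective. Put
$R=\left(\begin{smallmatrix}B&B\\0&\Gamma\end{smallmatrix}\right)$, with
diagonal idempotents $e$ and $f$. Then $eR\cong\Hom_\Gamma(Rf,B)$ is projective
and injective.

Let $N$ be a flat and absolutely pure left module. For $w,w'\in R$, absolute
purity gives $wN=\ann_N\lann(w)$. Flatness gives $wN\cap w'N=(wR\cap w'R)N$ and
$\ann_Nw=\rann(w)N$. Take for $w,w'$ a basis of $(B/\m)^2\subseteq fRf$. Then
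$\lann(w)=\lann(w')$ and $wR\cap w'R=0$, so $wN=w'N=0$. Hence $N=\rann(w)N$ and
$fN=(\m+W)fN$. As this holds for every $\m$ and $B_\m=B/\m$, all localizations
of the $B$-module $fN/WfN$ vanish. So $fN=WfN=W^2fN=0$.

Finally, let $u$ be the element $1$ of the corner $eRf=B$. Then $\lann(u)=Rf$,
whence $N=\ann_NRf=uN=ufN=0$.
\end{proof}

\section{Conclusion}

Theorems \ref{semi}, \ref{witness} and \ref{range} settle, over arbitrary
rings, when pure injectives decompose into an injective and a reduced module,
when the bound $1$ holds for all modules, and which other bounds are possible.
For the splitting property over noncommutative rings we have only the criterion
of Lemma \ref{dual}.

\begin{quest}
Is there a structural description, in the spirit of Thm.\,\ref{comm}, of the
noncommutative rings with the splitting property?
\end{quest}

The ring in Thm.\,\ref{baer} is triangular, and the proof depends on that.

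\begin{quest}
Is every commutative $\aleph_0$-injective ring absolutely pure?
\end{quest}

\end{document}
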